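\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\B}{\mathbf B}
\newcommand{\dd}{\mathsf d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\osc}{osc}

\title{Schr\"odinger bridges of light-tailed jump processes\\ converge to Monge's monotone map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X^\e$ be a Markov process in $\R^n$ with light-tailed jumps of size $\e$ and intensity $r_\e=o(\e^{-1})$. The jump law may depend on position and direction through a Finsler metric, and an independent L\'evy perturbation is allowed. We determine the zero-noise limit of Schr\"odinger's problem for $X^\e$. For Brownian noise this limit is known to be the optimal transport for the squared distance. With jumps it is a solution of Monge's original problem, whose cost is the distance itself. Among the many solutions of that problem the bridges always select the same one: the ray-monotone map, run along geodesics at constant speed. The proof rests on a two-term Varadhan formula for the transition density. We also obtain a large deviations principle (LDP) for the pinned process, whose rate function is an entropy on the minimizing geodesics. It extends the LDP of H\"ogele and Wetzel for isotropic L\'evy bridges to state-dependent and anisotropic noise. For the jump densities $e^{-|y|^\alpha}$, Monge's map is selected when $\alpha\ge1$ and gives way to the optimal plan for a concave cost when $\alpha<1$.
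\end{abstract}

\section{Introduction}

Let $\P$ be the law of a Markov process on $[0,T]$ and let $\mu_0,\mu_1$ be probability measures on its state space. \textbf{Schr\"odinger's problem} \cite{Schr,L14} is to find
\begin{equation}\label{eq:SP}
\min\big\{H(\Q|\P)\;:\;\Q\text{ has marginal $\mu_0$ at time $0$ and $\mu_1$ at time $T$}\big\},
\end{equation}
where $H$ is the relative entropy. The minimizer is called the \textbf{Schr\"odinger bridge}. It is a mixture of ordinary bridges of $\P$, and it describes the most likely evolution of a large cloud of independent particles observed with the distributions $\mu_0$ and $\mu_1$.

H\"ogele and Wetzel \cite{HW} recently studied the ordinary bridges of $\e L_{r_\e t}$ for an isotropic light-tailed L\'evy process $L$ and $r_\e=o(\e^{-1})$. They found a LDP with an entropy as rate function, in a regime where the unconditioned process has no useful LDP in the Skorokhod topology. This article identifies the geometry behind their theorem and uses it to find the zero-noise limit of \eqref{eq:SP} in this regime.

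We first state the results for a model equation. Let $L$ be the compound Poisson process with L\'evy measure $e^{-|y|^\alpha}dy$ on $\R^n$. Let $\sigma$ be a smooth matrix field which is bounded together with its derivatives and its inverse. For $\vartheta<1$ consider
\[
dX^\e_t=\e\,\sigma(X^\e_{t-})\,dL_{\e^{-\vartheta}t},\qquad t\in[0,1].
\]
Let $\dd$ be the distance of the Riemannian metric $|v|_x=|\sigma(x)^{-1}v|$. For $\alpha>1$ put $M(s)=\int e^{sy_1-|y|^\alpha}dy$, let $\theta$ solve $M'(\theta)=\e^{\vartheta-1}$, and set
\[
g=M'(\theta)/M(\theta),\qquad \kappa=\theta g,\qquad S(\e)=\e g .
\]
Finally, let $\mu_0,\mu_1$ be compactly supported and absolutely continuous, with $\mu_1$ of finite entropy.

\begin{theorem}\label{th:model}
Let $\alpha>1$ in items 1--3.
\begin{enumerate}
\item \textbf{Two-term Varadhan formula.} The transition density $p_\e(x,z)$ at time $1$, off the atom at $x$, satisfies
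\[
-S(\e)\ln p_\e(x,z)=\kappa\,\dd(x,z)+\dd(x,z)\ln\dd(x,z)-\dd(x,z)+o(1)
\]
uniformly for bounded $|x-z|$.
\item \textbf{Sample path LDP for the bridges.} The bridges from $x$ to $z\ne x$ satisfy a LDP in the uniform norm with speed function $S$. The rate function is
\[
\int_0^1|\dot\varphi|_\varphi\ln|\dot\varphi|_\varphi\,dt-\dd(x,z)\ln\dd(x,z)
\]
on absolutely continuous paths from $x$ to $z$ of length $\dd(x,z)$, and $\infty$ elsewhere.
\item \textbf{Convergence to Monge's map.} Let $\Phi$ be the ray-monotone minimizer of $\int\dd(x,\Phi(x))\,\mu_0(dx)$ among the maps which push $\mu_0$ to $\mu_1$. Under the Schr\"odinger bridge from $\mu_0$ to $\mu_1$, the uniform distance between $X^\e$ and the constant-speed minimizing geodesic from $X_0^\e$ to $\Phi(X_0^\e)$ tends to $0$ in probability.
\item \textbf{The threshold $\alpha=1$.} Let $\sigma=\mathrm{Id}$ and $\vartheta=0$. For $\alpha=1$ the law of the end points of the Schr\"odinger bridge still converges to $(\mathrm{id},\Phi)_\#\mu_0$. For $\alpha<1$ it converges to the unique optimal plan for the cost $|z-x|^\alpha$.
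\end{enumerate}
\end{theorem}

Items 1--3 are special cases of Theorems \ref{th:density}--\ref{th:monge}, and item 4 is Proposition \ref{p:threshold}. Some comments follow.

\begin{enumerate}[label=\alph*.]
\item For Brownian noise the Schr\"odinger bridges converge to Brenier's map, which is optimal for the squared distance \cite{Mikami}. Theorem \ref{th:monge} allows a Brownian component, and it allows the jump intensity to be multiplied by an arbitrarily small constant. So any amount of such jumps replaces Brenier's map by Monge's.

\item Monge's problem usually has many solutions, since mass can be rearranged along each transport ray at no cost. One might expect \eqref{eq:SP} to behave like the entropic regularization of Monge's problem, whose limit spreads the mass over each ray \cite{NZ}. Instead the limit is deterministic. The reason is that the second term in item 1 is strictly convex in the distance, and its contribution $1/S(\e)$ is much larger than the entropy $O(|\ln\e|)$ needed to localize a coupling.

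\item As $\e\to0$ we have
\[
g\sim\Big(\frac{1-\vartheta}{\alpha-1}|\ln\e|\Big)^{1/\alpha},\qquad \kappa\sim\frac{\alpha(1-\vartheta)}{\alpha-1}|\ln\e| .
\]
For $\sigma=\mathrm{Id}$, item 2 is thus the LDP of \cite{HW}. If moreover $\vartheta=0$, the first term of item 1 is the exit exponent of \cite{IPW}. The geometry and the entropy live on scales separated by the factor $\kappa$.

\item The general theorems go beyond the model in three ways.
\begin{enumerate}[label=\roman*.]
\item The metric may be Finsler, and the intensity may depend on position and direction. This produces a further term, which decides between competing geodesics in item 2 but has no effect on the limit in item 3.
\item The jump profile needs no smoothness or convexity. Bounded jumps are included, and so are all regularly varying exponents of index $\alpha>1$. An arbitrary profile of order $O(e^{-c|y|\ln|y|})$, bounded below near the origin, is covered along a set of scales of logarithmic density one.
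\item An independent L\'evy process with lighter tails may be added. It may have infinite activity.
\end{enumerate}
\end{enumerate}

\subsection{Motivation: bridges and optimal transport on three time scales}

\textbf{1. Brownian noise.} The small-noise theory of diffusion bridges has three classical steps: Varadhan's formula for the heat kernel \cite{Var}, Hsu's LDP for pinned Brownian motion on manifolds \cite{Hsu}, and Mikami's convergence of Schr\"odinger bridges to quadratic optimal transport \cite{Mikami}. See \cite{Kato} for the accompanying large deviations.

\textbf{2. Jump noise with $r_\e=\e^{-1}$.} Here Cram\'er's theory applies, also for state-dependent jumps \cite{Wentzell}. L\'eonard \cite{L12} showed how a LDP for the reference process leads to a limit of \eqref{eq:SP}. For random walks the limiting cost is a Cram\'er transform.

\textbf{3. Jump noise with $r_\e=o(\e^{-1})$.} This regime contains the plain small noise $\e L_t$ of \cite{IPW}. Large-distance asymptotics of translation invariant kernels are studied in \cite{BC,GKPZ,HW}. For symmetric kernels with variable coefficients, \cite{CKK} gives two-sided bounds with different constants in the exponents. The bridge LDP of \cite{HW} uses translation and rotation invariance. Schr\"odinger bridges with jumps are studied at fixed noise level in \cite{ZC}. Their zero-noise limit in this regime does not seem to be known. A LDP at a single speed would not identify it, because the leading cost determines neither the plan nor the motion in time.

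The closest result on Schr\"odinger's problem is L\'eonard's \cite{L16}, who slows down a random walk on a fixed graph. His limit is optimal for the graph distance and remains random. For the entropic regularization of the Euclidean distance cost, the selection problem is treated in \cite{DL,AG,NZ}. The ray-monotone map comes from the deterministic solution of Monge's problem, see \cite{CFM,TW,AP,FM,BB}. Ambrosio and Pratelli \cite{AP} obtain it as the limit for the costs $|z-x|^{1+\delta}$, $\delta\to0$, through the secondary cost $|z-x|\ln|z-x|$. We show that light-tailed noise generates this secondary cost by itself.

\subsection{The approach: a two-term action}

\textbf{I.} The source of all three theorems is the shape of the Hamiltonian. After rescaling, the Laplace transform of the jump kernel is close to $w\exp(F^*-\kappa)$. Here $F^*$ is the dual Finsler norm of the momentum and $w$ is an explicit weight. The corresponding Lagrangian is
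\begin{equation}\label{eq:Lag}
\Lambda_\kappa(x,v)=\kappa F(x,v)+F(x,v)\ln\frac{F(x,v)}{w(x,v)}-F(x,v).
\end{equation}

\textbf{II.} The convolution estimates of \cite{HW} are not available for variable coefficients. We work with the pinned path measure directly. The upper bound is one exponential moment inequality, built from mollified distance functions in the manner of Davies \cite{Davies}. It yields the density bound, the finite-dimensional bounds and exponential tightness. The lower bound uses Cram\'er's tilting in feedback form. Since $\kappa\to\infty$, all errors in space have to be $o(1/\kappa)$.

\textbf{III.} The block approximation of \cite{CDPS} reduces \eqref{eq:SP} to a transport problem with a two-term cost. We pass to the limit by the two-scale argument of \cite{AP}. The contribution of $w$ is additive along transport rays and drops out of the selection.

\subsection{Organization of the article}

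Section \ref{s:results} contains the definitions, the hypotheses and the main results. They are proved in Section \ref{s:proofs}. Appendix \ref{a:suff} verifies the sufficient conditions of Subsection \ref{ss:suff}, and Appendix \ref{a:threshold} treats $\alpha\le1$.

\section{Object of study and main results}\label{s:results}

\subsection{Basic concepts and notation}

We fix $n\ge1$ and $T>0$. The letters $c,C$ denote positive constants which do not depend on $\e$ and may change from line to line. We set $0\ln0=0$. The space $\mathcal D$ of c\`adl\`ag paths $[0,T]\to\R^n$ carries the uniform norm and the $\sigma$-algebra generated by the coordinates. A family $(\P^\e)$ satisfies a LDP with speed function $S$ and rate function $I$ if
\[
-\inf_{A^\circ}I\le\liminf_{\e\to0}S(\e)\ln\P^\e(A)\le\limsup_{\e\to0}S(\e)\ln\P^\e(A)\le-\inf_{\bar A}I
\]
for all measurable $A$. The rate function is good if its sublevel sets are compact.

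\subsubsection{Finsler metrics and Monge's problem}

A Finsler metric is a function $F(x,y)$ on $\R^n\times\R^n$ which is positively homogeneous of degree one in $y$, smooth and positive for $y\neq0$, and such that $G=\frac12\partial_y^2F^2$ is positive definite. A path has length $\ell(\varphi)=\int F(\varphi,\dot\varphi)\,dt$. The infimum of the lengths of paths from $x$ to $z$ is $\dd(x,z)$, which need not be symmetric. We write $\cG(x,z)$ for the set of minimizing geodesics, that is, of paths $[0,1]\to\R^n$ from $x$ to $z$ with constant speed $\dd(x,z)$. The dual norm is $F^*(x,p)=\max\{p\cdot e:F(x,e)=1\}$. For $p\ne0$ the maximum is attained at a unique vector $e(x,p)$.

Let $\mu_0,\mu_1$ be compactly supported, absolutely continuous probability measures. Let $\mathcal W$ be the minimum of $\int\dd\,d\pi$ over their couplings, and $\cO$ the set of minimizers. We use three facts, due to Bernard and Buffoni \cite{BB} for compact Finsler manifolds. The Riemannian case goes back to \cite{FM}.
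\begin{enumerate}
\item[(M1)] There is a function $u$ with $u(z)-u(x)\le\dd(x,z)$ such that a coupling belongs to $\cO$ if and only if it is concentrated on the pairs where equality holds.
\item[(M2)] Call a \emph{transport ray} a maximal geodesic segment of positive length along which $u$ increases at unit rate. The end points of rays form a Lebesgue null set, and every other point lies on at most one ray.
\item[(M3)] Exactly one $\pi^*\in\cO$ minimizes $\int\dd^2d\pi$, and $\pi^*=(\mathrm{id},\Phi)_\#\mu_0$ for a Borel map $\Phi$.
\end{enumerate}
The map $\Phi$ is the \textbf{ray-monotone map}. Under Hypothesis I below, all minimizing geodesics between points of the supports stay in a fixed ball. Outside a much larger ball we may interpolate $F^2$ with a multiple of $|y|^2$ and periodize. This does not change the transport problem, so (M1)--(M3) apply, on the resulting torus.

\subsubsection{The process and its bridges}

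Let $k:[0,\infty)\to[0,\infty)$, let $a(x,y)>0$ be homogeneous of degree zero in $y$, with $a(x,0)=1$, and put
\[
\nu_x(dy)=a(x,y)\,k(F(x,y))\,dy,\qquad J(x,y)=r_\e\,\e^{-n}a(x,y)\,k(F(x,y)/\e).
\]
Let $\xi$ be a L\'evy process with L\'evy measure $\nu_\xi$, possibly $\xi=0$, and let $Z_t=\e\,\xi_{r_\e t}$. We study the Markov process
\[
X_t=x+Z_t+\sum_{t_i\le t}y_i ,
\]
whose \emph{main jumps} $y_i$ occur at rate $J(X_{t-},y)\,dy$. Its law is $\P_x$. The total rate $\bar J(x)=\int J(x,y)\,dy$ will be at most $Cr_\e$. The model of Theorem \ref{th:model} has $F=|\sigma^{-1}y|$, $a=|\det\sigma|^{-1}$ and $\xi=0$.

The \emph{pinned measure} on $\mathcal D$ is
\begin{equation}\label{eq:B}
\B_{x,z}(A)=\sum_{m\ge1}\E\int_{0<t_1<\dots<t_m<T}\int\mathbf 1_A(\omega)\,e^{-\int_0^T\bar J(\omega_t)dt}\prod_{i=1}^mJ(\omega_{t_i-},y_i)\;dy_1\dots dy_{m-1}\,dt_1\dots dt_m .
\end{equation}
Here $\omega_t=x+Z_t+\sum_{t_i\le t}y_i$, the last jump $y_m$ is determined by $\omega_T=z$, and $\E$ averages over $Z$. By construction
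\[
\P_x(X\in A,\ X_T\in dz,\ \text{at least one main jump})=\B_{x,z}(A)\,dz .
\]
We define the density $p_\e(x,z)=\B_{x,z}(\mathcal D)$ and the bridge $\P^\e_{x,z}=\B_{x,z}/p_\e(x,z)$. For $\xi=0$ and $z\neq x$ these are the usual objects. For general $\xi$ see Remark \ref{r:density}.

\subsection{Hypotheses and main results}

\subsubsection{The hypotheses}

Set
\[
M(s)=\int_{\R^n}e^{sy_1}k(|y|)\,dy,\qquad \theta(R)=(M')^{-1}(R),\qquad g(R)=\frac{R}{M(\theta(R))}=(\ln M)'(\theta(R)).
\]
Under Hypothesis II the function $M$ is finite, even and log-convex, and $\theta$ and $g$ are positive and increasing on $(0,\infty)$.

\begin{enumerate}[label=\Roman*.]
\item \textbf{Coefficients.} On $\R^n\times\{|y|=1\}$, the function $F$ and its derivatives up to order three are bounded, $F\ge c$ and $G\ge c\,\mathrm{Id}$. On the same set $a$ is Lipschitz and $c\le a\le C$.
\item \textbf{Tails.} The profile $k$ is measurable, bounded below by a positive constant near $0$, and $k(\rho)\le Ce^{-c\rho\ln\rho}$. It vanishes beyond the right end $\rho_*\le\infty$ of its essential support. For every $K>0$,
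\[
\int(1\wedge|y|^2)\,e^{Ks|y|}\,\nu_\xi(dy)=O(M(s))\qquad\text{as }s\to\infty .
\]
\item \textbf{Time scale.} The quantity $R_\e=(\e r_\e)^{-1}$ tends to $\infty$, $\ln R_\e=O(|\ln\e|)$, and $g(\lambda R_\e)/g(R_\e)\to1$ for every $\lambda>0$.
\end{enumerate}
The parameter $\e$ may tend to $0$ along any subset of $(0,1)$. Hypotheses I--III are in force in this section and the next, and we abbreviate
\[
R=R_\e,\qquad\theta=\theta(R_\e),\qquad g=g(R_\e),\qquad\kappa=\theta g,\qquad S(\e)=\e g,\qquad N=1/S(\e).
\]
Note the identities $r_\e M(\theta)=N$ and $\e N\kappa=\theta$.

\subsubsection{First main result: a two-term Varadhan formula (Theorem \ref{th:density})}

Define
\[
w=\frac{a}{\sqrt{\det G}},\qquad \tau(\varphi)=-\int F(\varphi,\dot\varphi)\ln w(\varphi,\dot\varphi)\,dt,\qquad\tau(x,z)=\min_{\gamma\in\cG(x,z)}\tau(\gamma).
\]
When $a$ depends only on $x$, the function $-\ln w$ is the distortion of Finsler geometry \cite{Shen}. In the model of Theorem \ref{th:model} we have $w=1$. Further set
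\[
D(x,z)=\inf\{\kappa\,\ell(\varphi)+\tau(\varphi):\varphi\text{ joins $x$ to $z$}\},\qquad h(s)=s\ln\frac sT-s .
\]

\begin{theorem}[Two-term Varadhan formula]\label{th:density}
Uniformly for bounded $|x-z|$,
\begin{equation}\label{eq:density}
-S(\e)\ln p_\e(x,z)=D(x,z)+h(\dd(x,z))+o(1).
\end{equation}
For fixed $x$ and $z$ we have $D(x,z)=\kappa\,\dd(x,z)+\tau(x,z)+o(1)$.
\end{theorem}

\begin{rem}\label{r:density}
(i) The paths without main jumps contribute at most the law of $x+Z_T$. Suppose that $\xi_t$ has a density bounded by $C(1\vee t^{-C})$, as a nondegenerate Brownian motion does. Splitting at $T/2$, the density of $Z_T$ at $y\ne0$ is at most $\e^{-C}\P(|Z_{T/2}|\ge|y|/2)$. By Lemma \ref{l:scales}(iv) this is eventually below $e^{-KN\kappa}$ for every $K$. For $z\ne x$, Theorems \ref{th:density} and \ref{th:LDP} therefore hold for the full density and the full bridge too.

(ii) Up to a factor $e^{O(r_\e)}=e^{o(N)}$, formula \eqref{eq:B} is monotone in $J$. Hence $-S(\e)\ln p_\e=\kappa\,\dd+O(1)$ for every measurable kernel which lies between two constant multiples of $J$.
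\end{rem}

\subsubsection{Second main result: a sample path LDP for the bridges (Theorem \ref{th:LDP})}

If $\varphi$ is absolutely continuous, joins $x$ to $z$ and has length $\ell(\varphi)=\dd(x,z)$, put
\[
I_{x,z}(\varphi)=\int_0^TF(\varphi,\dot\varphi)\ln\frac{F(\varphi,\dot\varphi)}{w(\varphi,\dot\varphi)}\,dt-\dd(x,z)\ln\frac{\dd(x,z)}T-\tau(x,z).
\]
For all other $\varphi\in\mathcal D$ put $I_{x,z}(\varphi)=\infty$.

\begin{theorem}[LDP for the bridges]\label{th:LDP}\hfill
\begin{enumerate}
\item[(i)] For all $x,z$ the family $(\P^\e_{x,z})$ satisfies a LDP on $(\mathcal D,\|\cdot\|_\infty)$ with speed function $S$ and good rate function $I_{x,z}$.
\item[(ii)] If $\cG(x,z)=\{\gamma\}$ and $(x_\e,z_\e)\to(x,z)$, the upper bound also holds for $(\P^\e_{x_\e,z_\e})$. In particular these bridges converge to $\gamma(\cdot/T)$ uniformly, in probability.
\end{enumerate}
\end{theorem}

For $x\neq z$, a path of finite rate has the form $\varphi=\gamma\circ s$ with $\gamma\in\cG(x,z)$ and $s:[0,T]\to[0,1]$ absolutely continuous, nondecreasing and onto. In these terms
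\begin{equation}\label{eq:split}
I_{x,z}(\gamma\circ s)=\big(\tau(\gamma)-\tau(x,z)\big)+\dd(x,z)\int_0^T\dot s\ln(T\dot s)\,dt ,
\end{equation}
and both terms are nonnegative. Hsu's rate function for Brownian bridges vanishes on all minimizing geodesics. Here only those with the least value of $\tau$ survive. They are run at constant speed, however much the jump intensity varies along them.

\subsubsection{Third main result: the zero-noise limit of Schr\"odinger's problem (Theorem \ref{th:monge})}

Let $\mu_0,\mu_1$ be compactly supported and absolutely continuous, and assume that the density $f_1$ of $\mu_1$ satisfies $\int f_1\ln f_1<\infty$. The supports may overlap. Let $\P^\e=\int\P_x\,\mu_0(dx)$, and let $\mathcal H_\e$ be the value of \eqref{eq:SP} for $\P^\e$. We shall see that $\mathcal H_\e<\infty$ for small $\e$. Then \eqref{eq:SP} has a unique minimizer $\Q^\e$, and $d\Q^\e/d\P^\e$ depends only on the end points \cite{L14}.

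\begin{theorem}[Convergence to Monge's map]\label{th:monge}
For $\mu_0$-almost every $x$ there is a unique geodesic $\gamma_x\in\cG(x,\Phi(x))$. Moreover:
\begin{enumerate}
\item[(i)] For every $\eta>0$,
\[
\lim_{\e\to0}\Q^\e\Big(\sup_{t\le T}|X_t-\gamma_{X_0}(t/T)|>\eta\Big)=0 .
\]
\item[(ii)] The entropic cost has the expansion
\[
S(\e)\,\mathcal H_\e=\kappa\,\mathcal W+\int\big[\tau(x,\Phi(x))+h(\dd(x,\Phi(x)))\big]\,\mu_0(dx)+o(1).
\]
\end{enumerate}
\end{theorem}

The limit in (i) depends on the noise only through $F$. It does not depend on $a$, $k$, $\xi$ or $r_\e$.

\subsection{Sufficient conditions for the hypotheses}\label{ss:suff}

\begin{lemma}\label{l:suff}
Let $k$ satisfy the conditions imposed on it in Hypothesis II.
\begin{enumerate}
\item[(i)] If $\rho_*<\infty$, or if $-\ln k$ is regularly varying of index $\alpha>1$, then $g$ is slowly varying. The last condition of Hypothesis III then holds whenever $R_\e\to\infty$.
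\item[(ii)] In general there is a set $E\subset(1,\infty)$ of logarithmic density one such that this condition holds whenever $R_\e\to\infty$ within $E$.
\item[(iii)] The condition on $\nu_\xi$ holds if $\xi$ is a Brownian motion with drift, or if $\xi$ has bounded jumps and $\rho_*=\infty$.
\end{enumerate}
\end{lemma}

For example, the tempered stable measures $|y|^{-n-\beta}e^{-|y|^\alpha}dy$, $\beta\in(0,2)$, $\alpha>1$, are covered. One takes for $k$ the minimum of the density and $1$, and puts the remainder into $\xi$.

\section{Proofs of the main results}\label{s:proofs}

\subsection{Estimates of the Hamiltonian and of the distance}

\begin{lemma}[The scales]\label{l:scales}
Let $K>0$ be fixed.
\begin{enumerate}
\item[(i)] We have $\theta\to\infty$, $g\ge c$ and $\theta+g=R^{o(1)}$. Hence $\kappa\to\infty$, $\kappa=\e^{-o(1)}$, $N=\e^{-1+o(1)}$, $M(\theta)=R^{1-o(1)}$ and $r_\e=o(N)$.
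\item[(ii)] For small $\e$, all $x$ and $|y|\ge\e^{-1/8}$ we have $k(F(x,y))\le e^{-(K\theta+1)|y|}$.
\item[(iii)] The ratio $M(\theta+q/g)/M(\theta)$ is at least $e^q$ for all $q\in\R$, and it tends to $e^q$ locally uniformly in $q$.
\item[(iv)] We have
\[
r_\e\theta^2\Big(1+\int(1\wedge|y|^2)e^{K\theta|y|}\nu_\xi(dy)\Big)=o(N),\qquad \E\exp\Big(KN\kappa\sup_{t\le T}|Z_t|\Big)=e^{o(N)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $\rho<\rho_*$ we have $M'(s)\ge e^{\rho s}$ for large $s$. Thus $\theta=O(\ln R)$, and $\theta=o(\ln R)$ if $\rho_*=\infty$. If $\rho_*<\infty$ then $g\le\rho_*$. Otherwise we use that $k(\rho)\le Ce^{-(s+1)\rho}$ for $\rho\ge e^{(s+1)/c}$. It gives $M'(s)\le e^{(s+1)/c}M(s)+C$, and so $g\le e^{(\theta+1)/c}+C=R^{o(1)}$. The rest follows from the definitions and $\ln R=O(|\ln\e|)$.

(ii) This is trivial if $\rho_*<\infty$. Otherwise $\theta=o(|\ln\e|)$, while $k(F(x,y))\le e^{-c|y||\ln\e|}$ for these $y$.

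(iii) The inequality is the convexity of $\ln M$. For $\lambda>0$, Hypothesis III gives $M(\theta(\lambda R))/M(\theta)=\lambda g(R)/g(\lambda R)\to\lambda$. Between $\theta$ and $\theta(\lambda R)$ the derivative of $\ln M$ equals $g(1+o(1))$. Hence $g\cdot(\theta(\lambda R)-\theta)\to\ln\lambda$. The claim follows because $M$ is increasing on $(0,\infty)$.

(iv) By the Cauchy--Schwarz inequality and Hypothesis II the integral is $O(M(\theta)^{1/2})$. The first expression is therefore $O(N\theta^2M(\theta)^{-1/2})=o(N)$. By the L\'evy--Khintchine formula, $r_\e|\ln\E e^{p\cdot\xi_1}|=o(N)$ uniformly for $|p|\le C\theta$, for every $C$. Since $N\kappa Z_t=\theta\,\xi_{r_\e t}$, the second claim follows from Doob's $L^2$ inequality for the exponential martingales of the coordinates of $\pm\xi$.
\end{proof}

Let $\psi_x(p)=\int e^{p\cdot y}\nu_x(dy)$.

\begin{lemma}[The Hamiltonian]\label{l:Ham}
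Write $e=e(x,p)$.
\begin{enumerate}
\item[(i)] If $F(x,e')=1$, then $p\cdot e'\le F^*(x,p)\,(1-c|e'-e|^2)$.
\item[(ii)] As $|p|\to\infty$, uniformly in $x$,
\[
\psi_x(p)=(1+o(1))\,w(x,e)\,M(F^*(x,p)).
\]
Consequently $\psi_x(p)\ge c\,M(F^*(x,p))$ for all $x,p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=F^*(x,p)$. Then $p=s\,G(x,e)e$, and (i) is the uniform convexity of $F^2(x,\cdot)$ at $e$.

For (ii) choose linear coordinates in which $e$ is the first basis vector and $G(x,e)=\mathrm{Id}$. Then $p\cdot y=sy_1$, and Lebesgue measure acquires the factor $(\det G(x,e))^{-1/2}$. Near $e$ the sphere $\{F(x,\cdot)=1\}$ is a graph $y_1=1-\frac12|y'|^2+O(|y'|^3)$. Use polar coordinates $y=\rho e'$ with $F(x,e')=1$. By (i) and Laplace's method, the integral of $a(x,e')e^{\rho p\cdot e'}$ over this sphere equals
\[
(1+o(1))\,w(x,e)\,\Big(\frac{2\pi}{s\rho}\Big)^{(n-1)/2}e^{s\rho}\qquad\text{as }s\rho\to\infty .
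\]
This is uniform in $x$ and $e$ by Hypothesis I. The same formula with $w=1$ holds for the Euclidean sphere, which defines $M$. Integrate both against $k(\rho)\rho^{n-1}d\rho$. For any $K$ the region $s\rho\le K$ contributes at most $Ce^K$, while $M(s)\to\infty$. This proves the asymptotics. For bounded $p$ the last claim holds because $k\ge c$ near $0$.
\end{proof}

\begin{lemma}[The Lagrangian]\label{l:Lag}
Fix $K>0$. Uniformly for $x\in\R^n$ and $|v|\le K$,
\begin{equation}\label{eq:Legendre}
\sup_{P\in\R^n}\Big\{P\cdot v-\frac{\psi_x(P/g)}{M(\theta)}\Big\}\le\Lambda_\kappa(x,v)+o(1),
\end{equation}
with $\Lambda_\kappa$ from \eqref{eq:Lag}. The supremum is attained at a unique point $P=g\,p(x,v)$, and $p=p(x,v)$ satisfies
\begin{equation}\label{eq:tilt}
\int y\,e^{p\cdot y}\nu_x(dy)=Rv,\qquad\int(1+|y|^2)\,e^{p\cdot y}\nu_x(dy)\le C\e^{-1/4}\kappa M(\theta).
\end{equation}
\end{lemma}

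\begin{proof}
For $v=0$ the left side of \eqref{eq:Legendre} is negative. Let $v\neq0$ and write $f=F(x,v)$, $F^*(x,P)=\kappa+q$ and $e=e(x,P)$. We use $P\cdot v\le(\kappa+q)f$ and Young's inequality
\[
qf-be^q\le f\ln(f/b)-f,\qquad b>0 .
\]
If $q\le-\kappa/2$, the choice $b=w(x,v)$ gives $P\cdot v\le\Lambda_\kappa(x,v)+Ce^{-\kappa/2}$.

Let $q>-\kappa/2$ and fix a small $\eta>0$. Then $F^*(x,P/g)\ge\theta/2$. By Lemmas \ref{l:Ham}(ii) and \ref{l:scales}(iii), for small $\e$,
\[
\psi_x(P/g)/M(\theta)\ge(1-\eta)\,w(x,e)\,e^q .
\]
If $|v/f-e|\le\eta$, then $w(x,e)\ge(1-C\eta)w(x,v)$, and the expression in braces is at most $\Lambda_\kappa(x,v)+C\eta f$. If $|v/f-e|>\eta$, Lemma \ref{l:Ham}(i) gives $P\cdot v\le(\kappa+q)f-c\eta^2\kappa f$. The expression is then at most $\Lambda_\kappa(x,v)+(C-c\eta^2\kappa)f\le\Lambda_\kappa(x,v)$. This proves \eqref{eq:Legendre}.

The function $\psi_x$ is strictly convex and superlinear. So the maximizer exists and is unique, and the first-order condition is the first identity in \eqref{eq:tilt}. Comparison with $P=0$ shows that the maximizer satisfies
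\[
c\,e^q\le\psi_x(p)/M(\theta)\le1+C(\kappa+q).
\]
Hence $q\le\kappa$, $|p|\le C\theta$ and $\psi_x(p)\le C\kappa M(\theta)$. For the second claim in \eqref{eq:tilt}, split the integral at $|y|=\e^{-1/8}$ and apply Lemma \ref{l:scales}(ii).
\end{proof}

For $\lambda>0$ let $D_\lambda(x,z)$ be the infimum of $(\kappa+\ln\lambda)\ell(\varphi)+\tau(\varphi)$ over the paths from $x$ to $z$, so that $D_1=D$. We always keep $\lambda$ in a compact subset of $(0,\infty)$. For small $\e$, the function $D_\lambda$ is nonnegative, satisfies the triangle inequality and is $C\kappa$-Lipschitz in each variable.

\begin{lemma}[The distances]\label{l:dist}
The set $\cG(x,z)$ is nonempty and compact in the uniform norm, and $\tau$ is continuous on it. Moreover:
\begin{enumerate}
\item[(i)] $|D-\kappa\dd|\le C\dd$ and $D\le\kappa\dd+\tau$ on $\R^n\times\R^n$.
\item[(ii)] $D_\lambda\ge D+(\ln\lambda-o(1))\,\dd$, uniformly on $\R^n\times\R^n$.
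\item[(iii)] If $(x_\e,z_\e)\to(x,z)$, then $\liminf\,(D-\kappa\dd)(x_\e,z_\e)\ge\tau(x,z)$. If the end points do not depend on $\e$, or if $\cG(x,z)$ is a single path, then
\begin{equation}\label{eq:regular}
(D-\kappa\dd)(x_\e,z_\e)\to\tau(x,z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider paths $\gamma_j$ on $[0,1]$ of constant speed whose end points tend to $x,z$ and whose lengths tend to $\dd(x,z)$. A subsequence converges uniformly, and weakly in $H^1$, to a path $\gamma$. We have
\[
\int F^2(\gamma,\dot\gamma_j)\,dt\to\dd(x,z)^2\le\ell(\gamma)^2\le\int F^2(\gamma,\dot\gamma)\,dt .
\]
By the uniform convexity of $F^2$, it follows that $\dot\gamma_j\to\dot\gamma$ in $L^2$ and that both inequalities are equalities. Thus $\gamma\in\cG(x,z)$ and $\tau(\gamma_j)\to\tau(\gamma)$. This proves the first sentence.

Item (i) follows from $|\tau(\varphi)|\le C\ell(\varphi)$ and from testing with a geodesic. The same bound shows that the infimum defining $D_\lambda$ may be restricted to paths with
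\begin{equation}\label{eq:length}
\dd(x,z)\le\ell(\varphi)\le(1+C/\kappa)\,\dd(x,z).
\end{equation}
This gives (ii). For (iii) take almost minimizing paths $\gamma_\e$ for $D(x_\e,z_\e)$ with constant speed. Then $(D-\kappa\dd)(x_\e,z_\e)\ge\tau(\gamma_\e)-o(1)$, and by \eqref{eq:length} the first paragraph applies. The converse inequality in \eqref{eq:regular} follows from (i). In the case of a single geodesic we also use $\tau(x_\e,z_\e)\to\tau(x,z)$, which holds by the first paragraph.
\end{proof}

\subsection{Proof of the density estimate (Theorem \ref{th:density})}

Let $0=\sigma_0\le\dots\le\sigma_m=T$ be stopping times of the right-continuous canonical filtration on $\mathcal D$. Given $\lambda_1,\dots,\lambda_m>0$, put
\[
\Psi(\omega)=\sum_{i=1}^m\Big[D_{\lambda_i}(\omega_{\sigma_{i-1}},\omega_{\sigma_i})-\lambda_i(\sigma_i-\sigma_{i-1})\Big].
\]

\begin{prop}[Exponential moments of the pinned measure]\label{p:upper}
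Fix $m$ and a compact set of values for the $\lambda_i$. Then, uniformly in $x,z\in\R^n$, in the $\sigma_i$ and in the $\lambda_i$,
\[
\int e^{N\Psi}\,d\B_{x,z}\le e^{o(N)} .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a supermartingale.} Fix $x_0$ and $\lambda$, and let $U=D_\lambda(x_0,\cdot)$. By the triangle inequality, at almost every $x$,
\[
\nabla U(x)\cdot y\le F(x,y)\big(\kappa+\ln\lambda-\ln w(x,y)\big)\qquad\text{for all }y\ne0 .
\]
The right side is $C\kappa|y|$-Lipschitz in $x$. Let $V$ be the convolution of $U$ with a smooth probability density at scale $\e^{1/2}$. Then
\[
|V-U|\le C\kappa\e^{1/2},\qquad|\nabla V|\le C\kappa,\qquad|\nabla^2V|\le C\kappa\e^{-1/2},
\]
and $V$ satisfies the same inequality as $U$ at every $x$, up to an error $C\kappa\e^{1/2}|y|$.

Put $p=\nabla V(x)/g$ and test this inequality with $y=e=e(x,p)$ (any unit vector if $p=0$). We get
\[
F^*(x,p)\le\theta+\big(\ln\lambda-\ln w(x,e)+o(1)\big)/g .
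\]
Lemmas \ref{l:Ham}(ii) and \ref{l:scales}(iii) now give
\begin{equation}\label{eq:sub}
\psi_x(p)\le(\lambda+o(1))\,M(\theta).
\end{equation}
If $p$ stays bounded this is trivial, since $M(\theta)\to\infty$.

The function $\chi(y)=N(V(x+\e y)-V(x))$ has $\nabla\chi(0)=p$, $|\nabla\chi|\le C\theta$ and $|\nabla^2\chi|\le C\theta\e^{1/2}$. Thus $\chi(y)\le p\cdot y+o(1)$ for $|y|\le\e^{-1/8}$. By Lemma \ref{l:scales}(ii) and \eqref{eq:sub},
\[
r_\e\int(e^{\chi}-1)\,d\nu_x\le r_\e\big((1+o(1))\psi_x(p)+1\big)\le N(\lambda+o(1)).
\]
By Lemma \ref{l:scales}(iv), $r_\e$ times the generator of $\xi$, applied to $e^\chi$ at $0$, is $o(N)$. So the generator $\mathcal A$ of $X$ satisfies
\[
\mathcal Ae^{NV}\le N(\lambda+o(1))\,e^{NV},
\]
uniformly in $x$, $x_0$ and $\lambda$. By It\^o's formula $\exp(NV(X_t)-N(\lambda+o(1))t)$ is a positive supermartingale. As $U(x_0)=0$, every stopping time $\sigma\le T$ satisfies
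\[
\E_{x_0}\exp\big(N(D_\lambda(x_0,X_\sigma)-\lambda\sigma)\big)\le e^{o(N)} .
\]
Let $\Psi_s$ be defined like $\Psi$ with $\sigma_i\wedge s$ in place of $\sigma_i$. Applying the strong Markov property $m$ times, we obtain
\begin{equation}\label{eq:free}
\E_x\,e^{N\Psi_s(X)}\le e^{o(N)},\qquad s\le T .
\end{equation}

\textbf{Step 2: pinning.} In \eqref{eq:B} let $s$ be the time of the last main jump, sum over the earlier ones, and bound the exponential factor on $[s,T]$ by $1$. This gives
\[
\int e^{N\Psi}d\B_{x,z}\le\int_0^T\E_x\big[J(X_s,y_s)\,e^{N\Psi(\omega^s)}\big]\,ds .
\]
Here $y_s=z-X_s-(Z_T-Z_s)$, and $\omega^s_t$ equals $X_t$ for $t<s$ and $z-(Z_T-Z_t)$ for $t\ge s$.

Put $Z^*=\sup_{s\le t\le T}|Z_T-Z_t|$. The times $\sigma_i\wedge s$ are the same for $\omega^s$ and $X$. After time $s$, the path $\omega^s$ stays within $|y_s|+2Z^*$ of $X_s$. Therefore
\[
\Psi(\omega^s)\le\Psi_s(X)+C\kappa\,(|y_s|+Z^*).
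\]
By Lemma \ref{l:scales}(ii),
\[
\sup_{x,y}J(x,y)\,e^{CN\kappa|y|}\le\e^{-C}\exp(C\theta\e^{-1/8})=e^{o(N)} .
\]
The variable $Z^*$ is independent of $(X_t)_{t\le s}$. The claim follows from \eqref{eq:free} and Lemma \ref{l:scales}(iv).
\end{proof}

\begin{prop}[Tube estimate]\label{p:lower}
Fix $K>0$. Uniformly over all Lipschitz paths $\varphi$ with $|\dot\varphi|\le K$, and with $x=\varphi_0$, $z=\varphi_T$,
\[
\B_{x,z}\big(\|\omega-\varphi\|_\infty\le C\e^{1/4}\big)\ge\exp\Big(-N\int_0^T\Lambda_\kappa(\varphi,\dot\varphi)\,dt-o(N)\Big).
\]
\end{prop}

\begin{proof}
Put $\delta=\e^{1/4}$ and $T'=T-\delta$. By \eqref{eq:B}, the measure $\B_{x,z}$ dominates the concatenation of $\P_x$ on $[0,T']$ with the pinned measure from $X_{T'}$ to $z$ of duration $\delta$. We estimate the two parts.

\textbf{Step 1: following the path.} Let $v_t=\dot\varphi_t-\E\xi_1/R$, and let $p(x,v)$ be the tilt of Lemma \ref{l:Lag}. Under a new law $\tilde\P$ on $[0,T']$, let the main jumps have the rate
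\[
\exp\big(p(X_{t-},v_t)\cdot y/\e\big)\,J(X_{t-},y)\,dy ,
\]
and leave $Z$ unchanged. By \eqref{eq:tilt} the total rate is bounded and the mean velocity of the main jumps is $\e r_\e Rv_t=v_t$. Hence $X-\varphi$ is a $\tilde\P$-martingale. By \eqref{eq:tilt} and Doob's inequality,
\[
\tilde\E\sup_{t\le T'}|X_t-\varphi_t|^2\le C\e^2r_\e\,\e^{-1/4}\kappa M(\theta)\le C\kappa\,\e^{3/4}.
\]
So the event $A=\{\sup_{t\le T'}|X_t-\varphi_t|\le\delta\}$ has $\tilde\P(A)\ge1-C\kappa\e^{1/4}$.

Girsanov's formula and Lemma \ref{l:Lag} give, with $p=p(X_t,v_t)$,
\[
H(\tilde\P|\P_x)=r_\e\tilde\E\int_0^{T'}\big(p\cdot Rv_t-\psi_{X_t}(p)+\psi_{X_t}(0)\big)dt\le N\,\tilde\E\int_0^{T'}\Lambda_\kappa(X_t,v_t)\,dt+o(N).
\]
Now $\Lambda_\kappa(X_t,v_t)\le\Lambda_\kappa(\varphi_t,\dot\varphi_t)+C\kappa(|X_t-\varphi_t|+1/R)+o(1)$, and $\kappa/R\to0$. Also $|\Lambda_\kappa(\varphi,\dot\varphi)|\le C\kappa$ and $\kappa\delta\to0$. Hence
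\[
H(\tilde\P|\P_x)\le N\int_0^T\Lambda_\kappa(\varphi,\dot\varphi)\,dt+o(N)=O(N\kappa).
\]
The entropy inequality $\ln\P_x(A)\ge-(H(\tilde\P|\P_x)+\ln2)/\tilde\P(A)$ yields
\[
\P_x(A)\ge\exp\Big(-N\int_0^T\Lambda_\kappa(\varphi,\dot\varphi)\,dt-o(N)\Big),
\]
because $\kappa^2\e^{1/4}\to0$.

\textbf{Step 2: hitting the end point.} On $A$ the point $x'=X_{T'}$ satisfies $|x'-z|\le(K+1)\delta$. Choose $c_0>0$ such that $J(\cdot,y)\ge c_0r_\e\e^{-n}$ for $|y|\le2c_0\e$. With probability at least $1/2$ we have $\sup_{t\le\delta}|Z_t|\le\delta$. On this event put $\zeta=z-x'-Z_\delta$ and $m=\lceil(K+2)\delta/(c_0\e)\rceil$.

In formula \eqref{eq:B} for the duration $\delta$, keep only the term with $m$ jumps, and only the values with $|y_i-\zeta/m|\le c_0\e/m$ for $i<m$. Then all $m$ jumps are at most $2c_0\e$, and the path stays within $C\delta$ of $z$. The mass of these paths is at least
\[
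\frac12\,e^{-Cr_\e}\,\frac{\delta^m}{m!}\,(c_0r_\e\e^{-n})^m\Big(\frac{c\,\e}m\Big)^{n(m-1)}\ge e^{-Cr_\e}\e^{Cm}=e^{-o(N)} ,
\]
since $m=O(\e^{-3/4})$. Together with Step 1 this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
Write $\dd=\dd(x,z)$. Apply Proposition \ref{p:upper} with $m=1$ and $\lambda=\max(\dd/T,\eta)$ for a fixed $\eta>0$. By Lemma \ref{l:dist}(ii),
\[
-S(\e)\ln p_\e(x,z)\ge D_\lambda(x,z)-\lambda T-o(1)\ge D(x,z)+h(\dd)-\eta T-o(1).
\]
Conversely, choose a path $\varphi$ of constant speed on $[0,T]$ which satisfies \eqref{eq:length} and attains $D(x,z)$ up to $o(1)$. Then
\[
\int_0^T\Lambda_\kappa(\varphi,\dot\varphi)\,dt=\kappa\ell(\varphi)+\tau(\varphi)+h(\ell(\varphi))=D(x,z)+h(\dd)+o(1),
\]
and Proposition \ref{p:lower} completes the proof of \eqref{eq:density}. The last assertion is \eqref{eq:regular}.
\end{proof}

\subsection{Proof of the LDP for the bridges (Theorem \ref{th:LDP})}

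Write $I=I_{x,z}$ and $\dd=\dd(x,z)$. If $x=z$, the function $I$ is finite only at the constant path, where it vanishes.

\textbf{Goodness.} Let $x\neq z$. The integral in \eqref{eq:split} is a relative entropy, and its sublevel sets are compact in the uniform norm. By Lemma \ref{l:dist}, each sublevel set of $I$ is the image of a compact set under the continuous map $(\gamma,s)\mapsto\gamma\circ s$.

\textbf{Lower bound.} Let $I(\varphi)<\infty$. If $x\neq z$, write $\varphi=\gamma\circ s$ and replace $s$ by piecewise linear interpolations. They converge uniformly, and by Jensen's inequality they do not increase \eqref{eq:split}. So we may assume that $\varphi$ is Lipschitz. Since
\[
\int_0^T\Lambda_\kappa(\varphi,\dot\varphi)\,dt=\kappa\dd+\tau(x,z)+h(\dd)+I(\varphi),
\]
Proposition \ref{p:lower} and Theorem \ref{th:density} give $\liminf S(\e)\ln\P^\e_{x,z}(\|\omega-\varphi\|_\infty<\eta)\ge-I(\varphi)$ for every $\eta>0$.

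\textbf{Upper bound.} We treat (i) and (ii) together. Let $(x_\e,z_\e)\to(x,z)$ satisfy \eqref{eq:regular}, and write $\bar\P^\e=\P^\e_{x_\e,z_\e}$. Proposition \ref{p:upper}, Markov's inequality and \eqref{eq:density} show that
\begin{equation}\label{eq:Markov}
\limsup_{\e\to0}S(\e)\ln\bar\P^\e\big(\Psi-D(x_\e,z_\e)-h(\dd)\ge b\big)\le-b\qquad\text{for all }b\in\R .
\end{equation}
Let $t_j=jT/m$ and $\osc_m(\omega)=\max_j\sup_{t\in[t_{j-1},t_j]}|\omega_t-\omega_{t_{j-1}}|$.

\emph{Step 1: oscillations.} Let $m>T$. Let $\sigma$ be the first time after $t_{j-1}$ at which $|\omega_t-\omega_{t_{j-1}}|>\eta$, capped at $t_j$. Form $\Psi$ with the times $0,t_{j-1},\sigma,T$ and the values $1,m/T,1$ of $\lambda$. If the $j$-th oscillation exceeds $\eta$, then $|\omega_\sigma-\omega_{t_{j-1}}|\ge\eta$. Lemma \ref{l:dist}(ii) and the triangle inequality then give, for small $\e$,
\[
\Psi\ge D(x_\e,z_\e)+c\eta\ln(m/T)-T-1 .
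\]
By \eqref{eq:Markov} and a union bound over $j$,
\begin{equation}\label{eq:osc}
\limsup_{\e\to0}S(\e)\ln\bar\P^\e(\osc_m>\eta)\le C-c\eta\ln(m/T),
\end{equation}
with constants that do not depend on $m$.

\emph{Step 2: finite-dimensional distributions.} For $\mathbf u=(u_0,\dots,u_m)$ put $\dd_j=\dd(u_{j-1},u_j)$. If $u_0=x$, $u_m=z$ and $\sum_j\dd_j=\dd$, let
\[
I_m(\mathbf u)=\sum_{j=1}^m\Big[\tau(u_{j-1},u_j)+\dd_j\ln\frac{m\dd_j}T\Big]-\tau(x,z)-\dd\ln\frac\dd T .
\]
Otherwise let $I_m(\mathbf u)=\infty$. We claim that for every $b<I_m(\mathbf u)$ there is a neighbourhood $\mathcal U$ of $\mathbf u$ with
\begin{equation}\label{eq:local}
\limsup_{\e\to0}S(\e)\ln\bar\P^\e\big((\omega_{t_j})_{j}\in\mathcal U\big)\le-b .
\end{equation}
This is clear unless $u_0=x$ and $u_m=z$. In that case form $\Psi$ with the times $t_j$ and $\lambda_j=\max(m\dd_j/T,\eta)$. It is a function of $(\omega_{t_j})_j$. Let $\mathbf u^\e\to\mathbf u$ have the end points $x_\e,z_\e$. By Lemma \ref{l:dist}(ii), (iii) and \eqref{eq:regular},
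\begin{align*}
\Psi(\mathbf u^\e)-D(x_\e,z_\e)-h(\dd)\ge{}&\kappa\Big(\sum_j\dd(u^\e_{j-1},u^\e_j)-\dd(x_\e,z_\e)\Big)-\tau(x,z)-h(\dd)\\
&+\sum_j\Big[\tau(u_{j-1},u_j)+\dd_j\ln\frac{m\dd_j}T-\dd_j\Big]-\eta T-o(1).
\end{align*}
The first term on the right is nonnegative, and it tends to $\infty$ if $\sum_j\dd_j>\dd$. So the lower limit is at least $I_m(\mathbf u)-\eta T$, along every such sequence. Choose $\eta$ with $b<I_m(\mathbf u)-\eta T$. Then, for small $\e$, the left side is at least $b$ on a fixed neighbourhood of $\mathbf u$, and \eqref{eq:Markov} gives \eqref{eq:local}.

\emph{Step 3: conclusion.} Let $A$ be measurable and $0\le b<\inf_{\bar A}I$. The compact set $\cK=\{I\le b\}$ has distance greater than $3\eta$ from $A$, for some $\eta>0$. Choose $m$ so large that $\osc_m\le\eta$ on $\cK$ and that the right side of \eqref{eq:osc} is below $-b$. If $\omega\in A$ and $\osc_m(\omega)\le\eta$, then $\max_j|\omega_{t_j}-\varphi_{t_j}|\ge\eta$ for all $\varphi\in\cK$.

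Let $\mathcal C$ be the set of all $\mathbf u$ with $|u_0-x|\le1$, $|u_j-u_{j-1}|\le\eta$ and $\max_j|u_j-\varphi_{t_j}|\ge\eta$ for all $\varphi\in\cK$. It is compact, and $I_m>b$ on $\mathcal C$. Indeed, if $I_m(\mathbf u)\le b$, join consecutive points by constant-speed geodesics which attain $\tau(u_{j-1},u_j)$. The resulting path has rate $I_m(\mathbf u)$, so it lies in $\cK$ and $\mathbf u\notin\mathcal C$.

Cover $\mathcal C$ by finitely many neighbourhoods from Step 2. With \eqref{eq:osc} we obtain
\[
\limsup_{\e\to0}S(\e)\ln\bar\P^\e(A)\le-b ,
\]
which proves the upper bound. If $\cG(x,z)=\{\gamma\}$, then by \eqref{eq:split} the only zero of $I$ is $\gamma(\cdot/T)$. This gives the last assertion of (ii). \qed

\subsection{Proof of the convergence to Monge's map (Theorem \ref{th:monge})}

Let $\pi_\e$ be the law of $(X_0,X_T)$ under $\Q^\e$. Let $\cK$ be a closed ball which contains the supports of $\mu_0$ and $\mu_1$, and let $\mathcal N$ be the event that there is no main jump. The next lemma uses no hypotheses other than those stated in it, so that it also applies in Appendix \ref{a:threshold}.

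\begin{lemma}[Reduction to a transport problem]\label{l:reduce}
Let $N/|\ln\e|\to\infty$, and let $c_\e$ be continuous functions on $\cK\times\cK$ such that
\begin{enumerate}
\item[(a)] $-\ln p_\e=N(c_\e+o(1))$ uniformly on $\cK\times\cK$;
\item[(b)] $c_\e$ changes by $o(1)$, uniformly, when its arguments move by $O(\e)$;
\item[(c)] $\E^\e[e^{Nc_\e(X_0,X_T)};\,\mathcal N,\,X_T\in\cK]\le e^{o(N)}$.
\end{enumerate}
Then, with the minimum taken over all couplings of $\mu_0$ and $\mu_1$,
\[
\mathcal H_\e/N=\min_\pi\int c_\e\,d\pi+o(1)=\int c_\e\,d\pi_\e+o(1).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be any coupling. Partition $\R^n$ into cubes $Q_i$ of side $\e$ and put
\[
\tilde\pi=\sum_{i,j}\pi(Q_i\times Q_j)\;\mu_0(\cdot\,|Q_i)\otimes\mu_1(\cdot\,|Q_j).
\]
This is again a coupling. On $\R^n\times Q_j$ its density with respect to $\mu_0(dx)\,dz$ is at most $f_1(z)/\mu_1(Q_j)$. The law $\P^\e_{0T}$ of the end points dominates $p_\e(x,z)\,\mu_0(dx)\,dz$. The path measure with density $(d\tilde\pi/d\P^\e_{0T})(X_0,X_T)$ is admissible in \eqref{eq:SP}, and so
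\[
\mathcal H_\e\le-\int\ln p_\e\,d\tilde\pi+\int f_1\ln f_1-\sum_j\mu_1(Q_j)\ln\mu_1(Q_j).
\]
The last two terms are together at most $C|\ln\e|$. By (a) and (b), $\mathcal H_\e\le N(\int c_\e\,d\pi+o(1))$, uniformly in $\pi$.

Conversely, the variational formula for the relative entropy gives
\[
\mathcal H_\e\ge N\int c_\e\,d\pi_\e-\ln\E^\e\big[e^{Nc_\e(X_0,X_T)};\,X_T\in\cK\big].
\]
The expectation is at most $e^{o(N)}$, by (a) on the complement of $\mathcal N$ and by (c) on $\mathcal N$.
\end{proof}

\begin{lemma}[Selection along the rays]\label{l:select}\hfill
\begin{enumerate}
\item[(i)] If $\pi\in\cO$, then $\cG(x,z)$ is a single path for $\pi$-almost all $(x,z)$. The integral $\int\tau\,d\pi$ is the same for all $\pi\in\cO$.
\item[(ii)] Let $\phi$ be continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $\phi''>0$. Then $\pi^*$ is the only minimizer of $\int\phi(\dd)\,d\pi$ over $\cO$.
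\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the Borel set of interior points of rays. We label the rays by their midpoints $q$. Both marginals are absolutely continuous. So by (M1) and (M2), for every $\pi\in\cO$ and $\pi$-almost every $(x,z)$, either $x=z\notin\mathcal T$, or $x$ and $z$ are interior points of the same ray and $u(x)\le u(z)$. In the second case $u$ increases at unit rate along every minimizing geodesic from $x$ to $z$. By (M2) this geodesic is therefore the segment of the ray.

Disintegrate $\pi$ on $\mathcal T\times\mathcal T$ according to the ray. The law of $q$ is determined by $\mu_0$. For almost every $q$ the conditional plan $\pi_q$ couples the conditional measures $\mu_{0,q}$ and $\mu_{1,q}$, which do not depend on $\pi$. Use $u$ as a coordinate on the ray. Then $\pi_q$ lives on the pairs $s\le s'$. On these pairs $\dd=s'-s$ and $\tau=\tau_q(s')-\tau_q(s)$, where $\tau_q$ is a primitive of $-\ln w$ along the ray. Hence $\int\tau\,d\pi_q$ depends only on the marginals, which proves (i).

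The quantile coupling of $\mu_{0,q}$ and $\mu_{1,q}$ also lives on $\{s\le s'\}$, because $\mu_{1,q}$ dominates $\mu_{0,q}$ stochastically. It depends measurably on $q$, and it minimizes the integral of every finite convex function of $s'-s$, see \cite[Section 2.2]{San}. Glue these couplings together and use the identity off $\mathcal T$. This gives a plan $\bar\pi\in\cO$ with
\[
\Delta_\pi(\rho):=\int(\rho-\dd)_+\,d(\pi-\bar\pi)\ge0\qquad\text{for all }\rho>0,\ \pi\in\cO .
\]
Let $K$ exceed $\dd$ on the product of the supports. For $s\in[0,K]$, Taylor's formula reads
\[
\phi(s)=\phi(K)+\phi'(K)(s-K)+\int_0^K(\rho-s)_+\,\phi''(\rho)\,d\rho .
\]
All plans in $\cO$ have the same value of $\int\dd\,d\pi$, and hence
\[
\int\phi(\dd)\,d(\pi-\bar\pi)=\int_0^K\Delta_\pi(\rho)\,\phi''(\rho)\,d\rho .
\]
So the minimizers are the plans $\pi\in\cO$ with $\Delta_\pi=0$ almost everywhere on $(0,K)$. This set does not depend on $\phi$. For $\phi(s)=s^2$ it equals $\{\pi^*\}$, by (M3).
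\end{proof}

\begin{proof}[Proof of Theorem \ref{th:monge}]
The uniqueness of $\gamma_x$ is part of Lemma \ref{l:select}(i).

\textbf{Step 1: the end points.} Apply Lemma \ref{l:reduce} with $c_\e=D+h(\dd)$. Condition (a) is Theorem \ref{th:density}, and (b) holds because $\kappa\e\to0$. On $\mathcal N$ we have $c_\e(X_0,X_T)\le C\kappa|Z_T|$, so (c) follows from Lemma \ref{l:scales}(iv). Comparing with $\pi^*$ and using Lemma \ref{l:dist}(i), we find
\begin{equation}\label{eq:twoscale}
\kappa\Big(\int\dd\,d\pi_\e-\mathcal W\Big)+\int\big(D-\kappa\dd+h(\dd)\big)\,d\pi_\e\le\int\big(\tau+h(\dd)\big)\,d\pi^*+o(1).
\end{equation}
The first term on the left is nonnegative, and the integrand of the second is uniformly bounded. Since $\kappa\to\infty$, every weak limit point $\pi$ of $(\pi_\e)$ belongs to $\cO$. By Skorokhod's representation, Lemma \ref{l:dist}(iii) and Fatou's lemma, along the corresponding subsequence,
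\[
\liminf\int\big(D-\kappa\dd+h(\dd)\big)\,d\pi_\e\ge\int\big(\tau+h(\dd)\big)\,d\pi .
\]
The $\tau$-terms of $\pi$ and $\pi^*$ agree by Lemma \ref{l:select}(i). Thus $\int h(\dd)\,d\pi\le\int h(\dd)\,d\pi^*$, and Lemma \ref{l:select}(ii) gives $\pi=\pi^*$. So $\pi_\e\to\pi^*$, and \eqref{eq:twoscale} is an equality up to $o(1)$. With Lemma \ref{l:reduce} this proves (ii).

All $\pi_\e$ have the first marginal $\mu_0$. By Lusin's theorem, $\pi_\e\to\pi^*$ therefore implies
\begin{equation}\label{eq:endpoint}
X_T-\Phi(X_0)\to0\qquad\text{in $\Q^\e$-probability}.
\end{equation}

\textbf{Step 2: the paths.} Regard $\Q^\e$ as a measure on the space which carries $Z$ and the main jumps, with the same density. Its relative entropy is still $\mathcal H_\e=O(N\kappa)$. Off $\mathcal N$, the conditional law of $X$ given its end points is $\P^\e_{x,z}$. So the part of the probability in (i) which lies off $\mathcal N$ is at most
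\[
\int\P^\e_{x,z}\big(\|\omega-\gamma_x(\cdot/T)\|_\infty>\eta\big)\,\pi_\e(dx,dz).
\]
Realize the $\pi_\e$ as the laws of pairs $(X_0,Y_\e)$ with a common $X_0$. By \eqref{eq:endpoint}, every sequence $\e\to0$ has a subsequence along which $Y_\e\to\Phi(X_0)$ almost surely. Theorem \ref{th:LDP}(ii) and dominated convergence show that the integral tends to $0$.

It remains to treat $\mathcal N$. By Lemma \ref{l:scales}(iv), for all $\eta',K>0$ and small $\e$ we have $\P^\e(\|Z\|_\infty>\eta')\le e^{-KN\kappa}$. The entropy inequality gives
\[
\Q^\e(\|Z\|_\infty>\eta')\le\frac{\mathcal H_\e+\ln2}{KN\kappa}\le\frac CK ,
\]
so $\|Z\|_\infty\to0$ in $\Q^\e$-probability. On $\mathcal N$ we have $X=X_0+Z$, and $\gamma_{X_0}$ stays within $C|\Phi(X_0)-X_0|$ of $X_0$. Hence on $\mathcal N$
\[
\|X-\gamma_{X_0}(\cdot/T)\|_\infty\le C\big(\|Z\|_\infty+|X_T-\Phi(X_0)|\big).
\]
The right side tends to $0$ in probability by \eqref{eq:endpoint}. This proves (i).
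\end{proof}

\appendix

\section{Proof of the sufficient conditions (Lemma \ref{l:suff})}\label{a:suff}

(i) If $\rho_*<\infty$, then $g(R)\to\rho_*$. Let $f=-\ln k$ be regularly varying of index $\alpha>1$. Then $-\ln\int_{y_1>\rho}k(|y|)\,dy\sim f(\rho)$. By Kasahara's Tauberian theorem \cite[Theorem 4.12.7]{BGT}, $\ln M$ is regularly varying of index $\alpha/(\alpha-1)$. By convexity and the monotone density theorem, $(\ln M)'$ is regularly varying as well. Thus $\ln M'\sim\ln M$, which means $\ln M(\theta(R))\sim\ln R$. It follows that $\theta(\lambda R)\sim\theta(R)$, and then $g(\lambda R)\sim g(R)$.

For $k(\rho)=e^{-\rho^\alpha}$ the same theorems give
\[
\ln M(s)\sim(\alpha-1)(s/\alpha)^{\alpha/(\alpha-1)},\qquad(\ln M)'(s)\sim(s/\alpha)^{1/(\alpha-1)} .
\]
Hence $\ln R\sim(\alpha-1)g^\alpha$ and $\kappa\sim\alpha g^\alpha$, as stated in comment c of the introduction.

(ii) The function $\phi(t)=\ln g(e^t)$ is nondecreasing. The proof of Lemma \ref{l:scales}(i) shows, from Hypothesis II alone, that $\phi(t)=o(t)$ as $t\to\infty$. For each integer $j\geq1$, as $K\to\infty$,
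\[
\int_0^K\big(\phi(t+j)-\phi(t-j)\big)\,dt\le2j\big(\phi(K+j)-\phi(-j)\big)=o(K).
\]
So the sets $B_j=\{t>0:\phi(t+j)-\phi(t-j)>1/j\}$ have density zero, and they increase with $j$. If $K_j\to\infty$ fast enough, then $B=\bigcup_jB_j\cap[K_j,K_{j+1})$ also has density zero. Take $E=\{R>1:\ln R\notin B\}$.

(iii) The first case is trivial. In the second the integral is $O(e^{Cs})$ for some $C$, while $\ln M(s)/s\to\infty$. \qed

\section{Exponential and subexponential jumps}\label{a:threshold}

Let $X_t=X_0+\e L_t$, where $L$ is the compound Poisson process with L\'evy density $k_\alpha(y)=e^{-|y|^\alpha}$ and $0<\alpha\le1$. Hypothesis II fails in this case. Let $\mu_0,\mu_1$ be as in Theorem \ref{th:monge}, and let $\dd$ be the Euclidean distance.

\begin{prop}\label{p:threshold}
If $\alpha=1$, then $\pi_\e\to\pi^*$. If $\alpha<1$, then $\pi_\e$ converges to the unique optimal plan for the cost $|z-x|^\alpha$. This plan leaves the common mass $\mu_0\wedge\mu_1$ at rest.
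\end{prop}

\begin{proof}
We have $p_\e(x,z)=\e^{-n}p((z-x)/\e)$, where
\[
p=e^{-T\int k_\alpha}\sum_{m\ge1}\frac{T^m}{m!}\,k_\alpha^{*m} .
\]
On $\mathcal N$ the process does not move. So condition (c) of Lemma \ref{l:reduce} holds for every cost which vanishes on the diagonal.

\textbf{The case $\alpha<1$.} The term $m=1$ gives $p\ge c\,k_\alpha$. Since $|\cdot|^\alpha$ is subadditive, for every $\eta\in(0,1)$,
\[
k_\alpha^{*m}(y)\le C_\eta^{m}\,e^{-(1-\eta)|y|^\alpha}.
\]
Thus Lemma \ref{l:reduce} applies with $N=\e^{-\alpha}$ and $c_\e=|z-x|^\alpha$, and every limit point of $(\pi_\e)$ is optimal for this cost. For a strictly concave increasing function of the distance and absolutely continuous $\mu_0$, the optimal plan is unique and leaves $\mu_0\wedge\mu_1$ at rest. This is the main theorem of \cite{PPS}, which completes \cite{GM}.

\textbf{The case $\alpha=1$.} The inequality $k_1(y+y')\ge e^{-|y'|}k_1(y)$ passes to convolutions. So the radial function $p$ can be written $p(y)=e^{-|y|}\Gamma(|y|)$ with $\Gamma$ positive and nondecreasing. Here $M(s)=M(0)(1-s^2)^{-(n+1)/2}$ for $|s|<1$, and therefore
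\[
\ln\int e^{(1-\delta)y_1}p(y)\,dy\sim c\,\delta^{-(n+1)/2}\qquad\text{as }\delta\to0 .
\]
In polar coordinates, the integral lies between two constant multiples of $\int_0^\infty e^{-\delta\rho}\,dU(\rho)$, where
\[
U(\rho)=\int_0^\rho\Gamma(s)\,s^{n-1}(1+s)^{-(n-1)/2}\,ds .
\]
Kohlbecker's Tauberian theorem \cite[Theorem 4.12.1]{BGT} gives $\ln U(\rho)\sim B\rho^\beta$ for some $B>0$, with $\beta=(n+1)/(n+3)$. By monotonicity, $U(\rho)\le\rho^n\Gamma(\rho)$ and $U(\rho+1)\ge c\,\Gamma(\rho)$ for $\rho\ge1$. Hence $\ln\Gamma(\rho)\sim B\rho^\beta$.

So Lemma \ref{l:reduce} applies with
\[
N=\e^{-\beta},\qquad c_\e(x,z)=\e^{\beta-1}|z-x|-B|z-x|^\beta .
\]
Since $\e^{\beta-1}\to\infty$, comparison with $\pi^*$ as in \eqref{eq:twoscale} shows that every limit point $\pi$ lies in $\cO$ and satisfies $\int(-\dd^\beta)\,d\pi\le\int(-\dd^\beta)\,d\pi^*$. Lemma \ref{l:select}(ii) with $\phi(s)=-s^\beta$ gives $\pi=\pi^*$.
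\end{proof}

\end{document}
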